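# Transpension: the exact scope of the Φ-rule, and a decidable mode theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nuyts and Devriese construct a modal type theory with a transpension type. They prove its Φ-rule sound for fully faithful, shard-free multipliers, and leave open whether equality of its 2-cells is decidable. We replace their sufficient condition for Φ by a necessary and sufficient one. With one extra premise, which the rule's own conclusion forces, Φ also becomes sound for cartesian cubes and clocks. We then prove that over affine, cartesian, CCHM and depth-$d$ cubes, and over clocks, there are only finitely many semantic 2-cells between any two composites of their substitution and multiplier modalities, and that an algorithm lists them. This gives decidable type checking for the intensional modal core of the system. For general cartesian multipliers, equality of 2-cells is undecidable.

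## 1. Introduction

### 1.1 Setting

We follow [ND], with the numbering of the journal version.

Let $\mathcal W$ be a small category with a terminal object. A *multiplier* is an endofunctor $-\ltimes U$ with $1\ltimes U\cong U$. Its left Kan extension to presheaves is written $-\ltimes yU$. For a presheaf $\Xi$, it induces a functor between categories of elements ("cells"):
$$f_\Xi:\mathcal W/\Xi\to\mathcal W/(\Xi\ltimes yU).$$
A cell of $\Xi\ltimes yU$ is *split* if it receives a morphism from some $f_\Xi(a)$. The remaining cells form the *boundary* $\Xi\ltimes\partial U$.

Write $f=f_1:\mathcal W\to\mathcal W/U$. Dropping the prefix "⊤-slice" used in [ND], we call the multiplier

- *fully faithful* if $f$ is;
- *shard-free* if every split object of $\mathcal W/U$ is isomorphic to some $f(W)$;
- *right adjoint* if $f$ has a left adjoint $e$.

Fresh weakening, quantification and transpension are the adjoint functors
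$$\mathrm{Fr}=(f_\Xi)_!\ \dashv\ \forall=f_\Xi^*\ \dashv\ \mathrm{Tr}=(f_\Xi)_*.$$
A right adjoint multiplier gives a further adjoint $\exists\dashv\mathrm{Fr}$ [ND, Thm. 6.29]. A presheaf morphism $\sigma$ gives $\Sigma_\sigma\dashv\Omega_\sigma\dashv\Pi_\sigma$, where $\Omega_\sigma$ is pullback.

**The Φ-rule.** Put $L=\mathrm{Fr}\,\forall$, with counit $\mathsf{app}:L\to\mathrm{Id}$ and unit $\mathsf{const}:\mathrm{Id}\to\forall\,\mathrm{Fr}$. Regard the boundary as a subterminal presheaf $\partial$ on $\mathcal W/(\Xi\ltimes yU)$.

The premises of the rule [ND, §10.2] are a type $C\to\Gamma$ and two maps over $\Gamma$,
$$c_\partial:\partial\times\Gamma\to C,\qquad c_\forall:L\Gamma\to C,$$
which agree on $\partial\times L\Gamma$. The conclusion is a section $\Phi:\Gamma\to C$ that extends $c_\partial$ and satisfies
$$\Phi=c_\forall\circ\mathrm{Fr}(\mathsf{const}_\Delta)\quad\text{when }\Gamma=\mathrm{Fr}\,\Delta.\tag{β}$$
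The rule is *sound at $\Xi$* if such sections can be chosen for all premises, compatibly with substitution in $\Gamma$ (compare [ND, Rem. 9.4]).

Let $\Phi^\dagger$ be the same rule with the extra premise
$$c_\forall\circ\mathsf{app}_{L\Gamma}=c_\forall\circ L(\mathsf{app}_\Gamma).\tag{†}$$
For a cartesian shape, (†) reads $c_\forall(H\,u)\,u=c_\forall(\lambda v.\,H\,v\,v)\,u$.

**The mode theory.** Fix a family of right adjoint multipliers on $\mathcal W$. Define a strict 2-category $\mathcal M$ as follows.

- Its objects are the *shape contexts*, generated from $1$ by $\Xi\mapsto\Xi\ltimes yU$ and $\Xi\mapsto\Xi\ltimes\partial U$.
- Its 1-cells are composable words in the modalities $\Omega_\sigma,\Pi_\sigma,\mathrm{Fr},\forall,\mathrm{Tr}$. Here $\sigma$ is any presheaf morphism between shape contexts.
- The *locks* of these five letters are their left adjoints $\Sigma_\sigma,\Omega_\sigma,\exists,\mathrm{Fr},\forall$. The lock of a word is the corresponding composite.
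- The 2-cells $\mu\Rightarrow\nu$ are **all** natural transformations from the lock of $\nu$ to the lock of $\mu$, as in [ND, §4.2].

### 1.2 Previous results

The Φ-rule is due to Bernardy, Coquand and Moulin [BCM], and is called *extent* by Cavallo and Harper [CH]. Both use an affine interval. The most general soundness theorem I know is [ND, Thms. 9.3 and 10.1]: transpension elimination, and hence Φ, is sound for fully faithful, shard-free multipliers. This hypothesis excludes every cartesian multiplier other than the identity [ND, Prop. 6.3].

Gratzer [G] proves that multimodal type theory (MTT) has decidable conversion and type checking whenever its mode theory has decidable equality of 1-cells and 2-cells. His theorem covers dependent sums and products, booleans, intensional identity types, a weak Tarski universe and modal types.

For transpension, deciding equality of 2-cells is the first obstacle listed in [ND, §11]. Riley [R] gives a different calculus for a tiny object and conjectures its normalization. Dawson, Paré and Pronk [DPP] study the word problem for *freely* added adjoints, which is undecidable in general. I know of no decision procedure for the semantic 2-cells of $\mathcal M$.

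### 1.3 New results

**Theorem A.**

1. For any multiplier, $\Phi^\dagger$ is sound at $\Xi$ if and only if every split cell of $\Xi\ltimes yU$ is a retract of some $f_\Xi(a)$.
2. For a right adjoint multiplier, the following are equivalent:
   - Φ is sound at every $\Xi$;
   - Φ is sound at $\Xi=1$;
   - the multiplier is shard-free and $e\dashv f$ is idempotent, meaning that its unit is invertible at every $f(W)$.

**Theorem B.** Let $\mathcal W$ be one of the following:

1. affine cubes of any arity, including $0$, with the interval multiplier;
2. cartesian cubes of any arity, depth-$d$ cubes, clocks, or a finite category with finite products;
3. the category of finite powers of a nonempty finite structure $M$ with finitely many relations, and all homomorphisms between them. This includes CCHM cubes and Dedekind cubes.

In cases 2 and 3, allow all cartesian multipliers $-\times U$.

Then any two parallel 1-cells of $\mathcal M$ have finitely many 2-cells between them, and an algorithm lists these without repetition. Identities, both compositions, units and counits are computable on these lists. In particular, equality, existence and invertibility of 2-cells are decidable.

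**Corollary.** For these base categories, intensional MTT over $\mathcal M$, with the connectives of [G], has decidable conversion and type checking.

The corollary follows from Theorem B and Gratzer's theorem. The resulting theory has transpension types in arbitrary shape contexts and is interpreted by the model of [ND]. It identifies two 2-cells exactly when that model does.

**Theorem C.** Let $\mathcal W$ be the Lawvere theory of commutative rings, with the cartesian multiplier of its generating object. Although equality in $\mathcal W$ is decidable, equality of whiskered units and counits in $\mathcal M$ is undecidable. So is the existence of a 2-cell between two given 1-cells.

**Scope.** Theorem B does not treat twisted cubes. The corollary concerns the modal core of [ND], not the additional rules of its §§8–10. I claim no useful complexity bound.

## 2. Proof of Theorem A

**Lemma 1.** For an operation Φ compatible with substitution, (β) is equivalent to the equation $\Phi\circ\mathsf{app}_\Gamma=c_\forall$ for all $\Gamma$.

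*Proof.* Substitute along $\mathsf{app}_\Gamma:\mathrm{Fr}(\forall\Gamma)\to\Gamma$. This replaces $c_\forall$ by $c_\forall\circ L(\mathsf{app}_\Gamma)$. So (β) and a triangle identity give
$$\Phi\circ\mathsf{app}_\Gamma=c_\forall\circ L(\mathsf{app}_\Gamma)\circ\mathrm{Fr}(\mathsf{const}_{\forall\Gamma})=c_\forall.$$
Conversely, when $\Gamma=\mathrm{Fr}\,\Delta$, precompose this equation with $\mathrm{Fr}(\mathsf{const}_\Delta)$ and use the other triangle identity. ∎

The premise (†) is stable under substitution, so the lemma also applies to $\Phi^\dagger$. Moreover, every map $\Phi\circ\mathsf{app}_\Gamma$ satisfies (†), by naturality of $\mathsf{app}$. So the extra premise is forced by the conclusion.

**Lemma 2.** For a map $m:Q\to\Gamma$, the following are equivalent.

1. For every $C\to\Gamma$ and all maps $c_\partial:\partial\times\Gamma\to C$ and $c:Q\to C$ over $\Gamma$ that agree on $\partial\times Q$, some section $\Phi$ extends $c_\partial$ and satisfies $\Phi m=c$.
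2. The map $m$ is bijective at every split cell.

When they hold, $\Phi$ is unique.

*Proof.* Let $\Gamma'$ be the pushout of $\partial\times\Gamma\leftarrow\partial\times Q\to Q$, and let $\pi:\Gamma'\to\Gamma$ be the induced map. At a boundary cell, $\pi$ is a bijection. At a split cell, it is $m$. So (2) says that $\pi$ is invertible.

Compatible pairs $(c_\partial,c)$ are exactly the maps $\Gamma'\to C$ over $\Gamma$. If $\pi$ is invertible, each gives a unique $\Phi$. Conversely, apply (1) to the identity of $C=\Gamma'$. This gives a section $\Phi$ of $\pi$ with $\Phi\pi=\mathrm{id}$. ∎

Uniqueness makes these sections compatible with substitution.

**Proof of part 1.** Let $Q$ be the coequalizer of $\mathsf{app}_{L\Gamma},L(\mathsf{app}_\Gamma):L^2\Gamma\rightrightarrows L\Gamma$. By the two lemmas, $\Phi^\dagger$ is sound if and only if $Q\to\Gamma$ is bijective at split cells for every $\Gamma$.

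Applying $\forall=f_\Xi^*$ to $L^2\Gamma\rightrightarrows L\Gamma\to\Gamma$ gives the standard split coequalizer of Beck's monadicity theorem. So $Q\to\Gamma$ is bijective at every $f_\Xi(a)$, and hence at every retract of one.

Conversely, let $b$ be split and take $\Gamma=yb$. Elements of $(L\Gamma)(b)$ are represented by pairs $b\to f_\Xi(a)\to b$, and $\mathsf{app}$ composes them. Surjectivity at $b$ gives a pair whose composite is $\mathrm{id}_b$. ∎

**Proof of part 2.** Let $u$ be the unit of $e\dashv f$. As a presheaf on $\mathcal W/U$, the object $\Xi\ltimes yU$ is $f_!\Xi\cong e^*\Xi$. Its cells are therefore pairs $(b,\xi)$ with $\xi\in\Xi(eb)$. The left adjoint of $f_\Xi$ is $e_\Xi(b,\xi)=(eb,\xi)$, and its unit $u^\Xi$ has underlying morphism $u_b$.

Now $\mathrm{Fr}\cong e_\Xi^*$, and $\mathsf{app}_\Gamma$ at a cell $x$ is $\Gamma(u^\Xi_x)$. Apply the two lemmas with $Q=L\Gamma$, and then Yoneda. This shows that Φ is sound at $\Xi$ if and only if $u^\Xi_x$ is invertible for every split $x$.

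If $(b,\xi)$ is split, then so is $b$. Hence soundness at $1$ implies soundness at every $\Xi$. Finally, $u_b$ is invertible for all split $b$ exactly when every split $b$ is isomorphic to some $f(W)$ and every $u_{f(W)}$ is invertible. ∎

### Consequences

**The earlier theorem and its converse.** For a fully faithful, shard-free multiplier, each $f_\Xi$ is fully faithful and reaches every split cell up to isomorphism [ND, Prop. 6.25]. Then $L$ is idempotent, so (†) is automatic. Part 1 thus recovers the soundness statement of [ND, Thm. 10.1].

For fully faithful right adjoint multipliers, part 2 shows that shard-freedom is also necessary. It is then necessary for transpension elimination too, since [ND] derive Φ from that rule.

**Cartesian multipliers.** Here $u_{(V,\varphi)}=(\mathrm{id},\varphi):V\to V\times U$. At $(U,\mathrm{id})$ this is the diagonal of $U$. So Φ is sound exactly when $U$ is subterminal. In particular, it is sound for the finite ordinals of [ND, Ex. 6.19], whose non-identity multipliers are not full.

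**Non-affine intervals and clocks.** Cartesian cubes, depth-$d$ cubes and clocks are all *variable categories*, defined as follows. Fix a finite set $E$ of endpoints and a nonempty initial segment of $\mathbb N$ as the set of sorts. Objects are finite sets of sorted variables. A morphism $V'\to V$ sends each variable of $V$ to an endpoint, or to a variable of $V'$ of no greater sort. Write $I_s$ for a single variable of sort $s$. (For depth-$d$ cubes, degree $k$ is sort $d-k$.)

Let $(\xi,v):V\to W\times I_s$ be split. Its section forces $v$ to be a variable of sort exactly $s$ that does not occur in $\xi$. So the cell is isomorphic to $f_{yW}(V\setminus v,\xi)$. Hence **$\Phi^\dagger$ is sound for these categories in every context of shape variables.**

**CCHM cubes.** Here even $\Phi^\dagger$ fails. Suppose the split cell $j\wedge k:I^2\to I$ were a retract of some $f(W)$. The retraction $(\chi_1,\chi_2):W\times I\to I^2$ would satisfy $\chi_1\wedge\chi_2=i$. Generators of a free De Morgan algebra are meet-irreducible, so $\chi_1=i$ or $\chi_2=i$. Composing with the section gives $j\wedge k=j$ or $j\wedge k=k$, which is false.

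## 3. Effectivity

The categories of Theorem B are *effective*: their objects can be enumerated, their hom-sets are finite and can be listed, and composition is computable. We use the following terms.

- A presheaf is *computable* if its values are finite sets that can be listed, and restriction is computable.
- A functor between presheaf categories is *effective* if it preserves colimits and acts algorithmically on computable presheaves and maps.
- A natural transformation between effective functors is *effective* if its components at representables are uniformly computable.

An effective transformation $F\to G$ can be evaluated at any computable $X$. Indeed, each element of $FX$ comes from $F(yV)$ along some $yV\to X$, and a search finds such a preimage. So effective transformations are closed under composition, whiskering, inversion, and induced maps out of finite colimits.

The generating locks are effective:

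- $\Omega_\sigma$, $\mathrm{Fr}$ and $\forall$ are precompositions with computable functors;
- $\Sigma_\sigma$ is a finite sum over fibres;
- $\exists$ is $\Sigma_{\pi_1}$ in the cartesian case, and a colimit over a finite poset in the affine case (§5.3).

The usual formulas for their units and counits are also effective.

Call a pair $(F,G)$ *solved* if we can compute a finite, repetition-free list of effective transformations containing every natural transformation $F\to G$.

**Lemma 3.** If $(F,G)$ is solved, we can locate any effective transformation $F\to G$ in the list.

*Proof.* Since $F$ preserves colimits, distinct transformations differ on some element of some $F(yV)$. Enumerate these elements. Discard the entries that disagree with the given transformation until only one remains. ∎

To prove Theorem B, it therefore suffices to solve every parallel pair of locks, uniformly in the two words.

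## 4. Cartesian base categories

### 4.1 Finitary presheaves

Let $j:\mathcal D\hookrightarrow\mathcal W$ be a finite full subcategory. A presheaf $B$ is *$\mathcal D$-coskeletal* if $B\to j_*j^*B$ is invertible. Concretely, every natural family assigning an element of $B(Y)$ to each $x:Y\to V$, with $Y\in\mathcal D$, comes from a unique element of $B(V)$. This property persists when $\mathcal D$ is enlarged.

Call $B$ *finitary* if it is computable and comes with such a $\mathcal D$. Write $B^K=B(-\times K)$.

**Lemma 4.**

1. If $A$ is computable and $B$ is finitary, then $\mathrm{Hom}(A,B)$ is a finite set of computable maps, which we can list and compare.
2. Finitary presheaves are closed under finite limits and under $B\mapsto B^K$.
3. Let $B'$ be a decidable subpresheaf of a finitary $B$. Suppose that, for a fixed object $Y$, a cell lies in $B'$ whenever all its restrictions to $Y$ do. Then $B'$ is finitary.

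*Proof.* (1) We have $\mathrm{Hom}(A,B)\cong\mathrm{Hom}(j^*A,j^*B)$, and the right side consists of finite data. The value of an extension on $a\in A(V)$ is the unique element of $B(V)$ with the prescribed restrictions.

(2) The functor $j_*$ is fully faithful and preserves limits. Since $j^*$ preserves products, adjointness gives $(j_*B_0)^K\cong j_*(B_0^{\,j^*yK})$.

(3) Add $Y$ to $\mathcal D$. A natural family in $B'$ comes from a unique cell of $B$, and that cell lies in $B'$ by hypothesis. ∎

Define the *centre* $Z$ to be the presheaf whose elements at $V$ are the families $\psi_Y:V\times Y\to Y$ natural in $Y\in\mathcal W$.

**Proposition 5.** Let $\mathcal W$ be effective, with computable finite products and an object $W_0$ that maps to every object. Suppose that $Z$ and, uniformly, all representables are finitary. Then every parallel pair of locks for cartesian multipliers is solved.

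*Proof.* **Step 1: shape contexts are finitary.** We have $\Xi\ltimes yU=\Xi\times yU$, which is finitary if $\Xi$ is. A section $W\times U\to V$ witnessing that a cell is split can be precomposed with $W_0\times U\to W\times U$. So splitness is decidable, and a cell lies in the boundary exactly when all its restrictions to $W_0\times U$ do. Lemma 4(3) shows that the boundary is finitary. By Lemma 4(1), shape substitutions can be listed and compared.

**Step 2: a normal form.** Every lock $F$ from $\Xi$ to $\Theta$ is effectively isomorphic to one of the form
$$FX(V,\vartheta)=\coprod_{a\in A(V),\ \ell(a)=\vartheta}X(V\times K,\ t(a)),\tag{1}$$
where $A$ is finitary, $K\in\mathcal W$, $\ell:A\to\Theta$ and $t:A\to\Xi^K$.

We prove this by induction on the word. The identity has $A=\Xi$ and $K=1$. Postcomposing with a generator acts as follows.

- $\Sigma_\sigma$ replaces $\ell$ by $\sigma\ell$.
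- $\Omega_\sigma$ replaces $A$ by its pullback along $\sigma$.
- $\exists$ and $\mathrm{Fr}$ are instances of these two cases [ND, Thm. 6.31].
- For $\Theta=\Theta'\times yU$, we have $(\forall Y)(V,\vartheta')=Y(V\times U,\vartheta'\times U)$. So $\forall$ replaces $A$ by $\Theta'\times_{\Theta^U}A^U$, replaces $K$ by $U\times K$, and replaces $t$ by $t^U$.

Lemma 4 shows that $A$ stays finitary.

**Step 3: transformations.** This step adapts the description of morphisms of polynomial functors in [GK], with $Z$ accounting for transformations that are not strong.

Let $G$ have data $(A',K',\ell',t')$. By Yoneda, a transformation $F\to G$ consists of a map $\alpha:A\to A'$ and morphisms $\theta_a:V\times K'\to V\times K$, one for each $a\in A(V)$. They must satisfy
$$\ell'\alpha=\ell,\qquad t(a)\cdot\theta_a=t'(\alpha a),\tag{2}$$
and the naturality condition $(g\times K)\,\theta_{a\cdot g}=\theta_a\,(g\times K')$ for $g:V'\to V$.

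Write $\theta_a=(\gamma_a,\beta_a)$. Naturality says that $\beta$ is a map $A\to(yK)^{K'}$ and that
$$g\circ\gamma_{a\cdot g}=\gamma_a\circ(g\times K').\tag{3}$$
Families $\gamma$ satisfying (3) correspond bijectively to maps $\psi:A\to Z^{K'}$. In terms of generalized elements, the correspondence is
$$\psi(a)_Y(v,k,w)=\pi_Y\,\gamma_{a\cdot\pi_V}((v,w),k),\qquad \gamma_a(v,k)=\psi(a)_V(v,k,v).$$

To check this, note that (3) for maps $g\times h$ gives naturality of $\psi$ in $V$ and $Y$. Conversely, naturality of $\psi$ in both variables gives (3). One round trip is the identity by (3) for the diagonal $V\to V\times V$. The other is the identity by naturality of $\psi$ for the two projections of $V\times Y$.

So the transformations $F\to G$ are exactly the elements of
$$\mathrm{Hom}\bigl(A,\ A'\times(yK)^{K'}\times Z^{K'}\bigr)$$
that satisfy (2). Lemma 4 lists this set. The conditions (2) are equations in $\mathrm{Hom}(A,\Theta)$ and $\mathrm{Hom}(A,\Xi^{K'})$, so Lemma 4 also decides them. ∎

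### 4.2 Verifying the hypotheses

In each case below, every object is a product of generating objects. So it suffices to treat $Z$ and the generating representables.

**Finite categories with products.** Take $\mathcal D=\mathcal W$, and let $W_0$ be the product of all objects.

**Powers of a finite structure $M$.** Take $W_0=M$. Put $N=M^{|M|}$, and let $m\in N$ be a point listing all elements of $M$. Every point of every object $V$ is $x(m)$ for some tuple of projections $x:N\to V$. Set
$$R=\{(t,t')\in\mathrm{Hom}(N,M)^2: t(m)=t'(m)\}.$$
Let $\mathcal D$ consist of $N$, $M^R$, and $M^\rho$ for each relation $\rho$ of $M$.

To show that $yM$ is $\mathcal D$-coskeletal, take a natural family $\lambda(x):Y\to M$, indexed by the maps $x:Y\to V$ with $Y\in\mathcal D$. Define a function $g:V\to M$ by $g(x(m))=\lambda(x)(m)$ for $x:N\to V$.

This is well defined. Let $d,d':N\to M^R$ have components $t$ and $t'$ at $(t,t')$, so that $d(m)=d'(m)$. If $x(m)=x'(m)$, then $x=wd$ and $x'=wd'$ for a tuple of projections $w:M^R\to V$. Hence
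$$\lambda(x)(m)=\lambda(w)(d(m))=\lambda(w)(d'(m))=\lambda(x')(m).$$

Every point of $Y\in\mathcal D$ is an image of $m$, so naturality gives $\lambda(x)=gx$ for all $x$. Every $\rho$-related tuple in $V$ is the image of the generic $\rho$-related tuple of $M^\rho$ under some $x:M^\rho\to V$. Since $gx=\lambda(x)$ is a homomorphism, $g$ preserves $\rho$. Uniqueness of $g$ is clear.

An element of $Z(V)$ is a homomorphism $\psi:V\times M\to M$ such that each $\psi(v,-)$ commutes with all homomorphisms $M^n\to M$. It suffices to test $n=|M|$, because every point of $M^n$ is the image of $m$ under a tuple of projections. So the condition is decidable. It is pointwise in $v$, so it can be tested on restrictions to $N$. Lemma 4(3) applies to $Z\subseteq(yM)^M$.

Dedekind cubes arise from $M=(\{0,1\},\le)$. For CCHM cubes, take the four-element De Morgan algebra, which generates the variety of De Morgan algebras [K]. Use all subalgebras of its square as relations. The Baker–Pixley theorem [BP] says that the term functions of a finite algebra with a majority term are exactly the functions preserving these relations. So the homomorphisms $M^n\to M$ form the free De Morgan algebra on $n$ generators. For $n=0$ they are the constants $0$ and $1$, by inspection.

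**Variable categories.** Take $W_0=I_0$. For $yI_s$, let $\mathcal D$ consist, up to isomorphism, of the objects with at most $|E|+3$ variables, all of sort at most $s+1$.

Write morphisms $Y\to V$ as substitutions $x:V\to Y\sqcup E$, extended by the identity on $E$. Given a natural family $\lambda(x)\in Y_{\le s}\sqcup E$, we need a unique $b\in V_{\le s}\sqcup E$ with $\lambda(x)=x(b)$ for all $x$. If $V$ is empty, it lies in $\mathcal D$ and this is immediate. So assume $V\neq\emptyset$.

Call $x$ *plain* if $Y$ has only variables of sort $0$ and $x$ sends no variable to an endpoint. Consider the plain substitution into a single variable. There are two cases.

- If its value under $\lambda$ is an endpoint $b$, then $\lambda(x)=b$ for every plain $x$, by naturality along the map that identifies all variables.
- Otherwise $\lambda(x)$ is a variable for every plain $x$. Call $S\subseteq V$ *large* if $\lambda$, applied to the two-variable characteristic map of $S$, selects the variable assigned to $S$. By naturality, $x^{-1}(w)$ is large exactly when $\lambda(x)=w$. So every partition of $V$ into three possibly empty blocks has exactly one large block. By the Galvin–Horn criterion (see [Le, §1]), such a family of subsets is an ultrafilter. As $V$ is finite, it is principal at some $b$.

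In both cases $\lambda(x)=x(b)$ for all plain $x$.

Any substitution into two variables of sort $0$ factors through a plain one into $|E|+2$ variables, so the equation holds for it too. Substitutions into two such variables separate the elements of any $Y\sqcup E$. This gives the equation for all $x$, and also uniqueness of $b$. Finally, $b$ cannot have sort greater than $s$: we could then send it to a variable of sort $s+1$, contradicting $\lambda(x)\in Y_{\le s}\sqcup E$.

An element of $Z(V)$ is determined by its components $\psi_{I_s}\in E\sqcup V\sqcup\{w\}$, where $w$ is the variable of $I_s$. Naturality along $I_0\to I_s$ says that all of them equal $\psi_{I_0}$. The only remaining conditions are $\psi_{I_0}[\varepsilon/w]=\varepsilon$ for $\varepsilon\in E$. So $Z$ is cut out of $(yI_0)^{I_0}$ by finitely many equalizers, and is finitary.

This proves cases 2 and 3 of Theorem B.

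## 5. Affine cubes

Here $\exists$ forms quotients, so the normal form (1) is not available.

The category $\square$ has finite sets of variables as objects. A morphism $V'\to V$ is a function $V\to V'\sqcup E$ that is injective on the preimage of $V'$. The tensor $\otimes$ is disjoint union, and $I$ is a single variable.

### 5.1 Cylinders and paths

Let $T=-\otimes yI$, and let $D$ be its right adjoint. Explicitly,
$$TX(V)=\coprod_{r\in V\sqcup E}X(V\setminus\{r\}),\qquad DX(V)=X(V\otimes I).$$
Write $\eta$ and $\mathrm{ev}$ for the unit and counit, and $\mathrm{sw}:TT\to TT$ for the symmetry. Define
$$\kappa=DT\mathrm{ev}\circ D\,\mathrm{sw}\,D\circ\eta TD:TD\to DT.$$
If $\langle j\rangle$ denotes the variable bound by $D$, then $\eta(x)=\langle j\rangle(j,x)$ and $\kappa(r,\langle j\rangle x)=\langle j\rangle(r,x)$.

In an element $\langle j\rangle(r,x)$ of $DTX$, either $r=j$ or $r\ne j$. So we get an isomorphism
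$$[\eta,\kappa]:\mathrm{Id}+TD\ \cong\ DT.\tag{4}$$
This is the categorified Weyl relation, familiar from Joyal's calculus of species.

A *strong functor* is an effective endofunctor $F$ with an effective transformation $\tau_F:TF\to FT$. A transformation $\alpha:F\to G$ is *strong* if $\alpha T\circ\tau_F=\tau_G\circ T\alpha$. Strong functors compose, with $\tau_{FG}=F\tau_G\circ\tau_FG$. Strong transformations are closed under composition and whiskering. Since $T$ preserves colimits, a finite colimit along effective strong transformations is again a strong functor.

Give $\mathrm{Id}$, $T$ and $D$ the strengths $\mathrm{id}$, $\mathrm{sw}$ and $\kappa$. The following transformations are then strong.

- The unit $\eta$: both sides of the required equation send $(r,x)$ to $\langle j\rangle(j,(r,x))$.
- The counit $\mathrm{ev}$: both sides send $(r,(r',\langle j\rangle x))$ to $(r,x[r'/j])$.
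- The map $T^{|K|}\to T^{|K'|}$ induced by any $K\to K'$ in $\square$, by naturality of the symmetry.
- Consequently, the mates $D^{|K'|}\to D^{|K|}$ of these maps, the map $\kappa$, and the isomorphism (4).

Call $T^aD^b$ a *monomial*. Let $\mathcal K$ be the class of strong functors built from monomials by finite colimits along effective strong transformations, up to effective strong isomorphism. When $E=\emptyset$, allow only finite coproducts. Members of $\mathcal K$ are given together with their construction.

The class $\mathcal K$ is effectively closed under composition. Indeed, composition preserves colimits in each argument, and (4) rewrites a composite of monomials as a finite coproduct of monomials. Also, by induction on its construction, each $G\in\mathcal K$ comes with a strong epimorphism from a finite coproduct of monomials.

### 5.2 Transformations out of the identity

**Lemma 6.** For $G\in\mathcal K$, the pair $(\mathrm{Id},G)$ is solved.

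*Proof.* A transformation $\zeta:\mathrm{Id}\to G$ is a family $\zeta_V\in G(yV)(V)$ such that
$$G(yg)(\zeta_{V'})=\zeta_V\cdot g\qquad\text{for all }g:V'\to V.$$
Write $\zeta[g]$ for this common value.

An element of $T^aD^b(yV)(V)$ is a pair of functions
$$r:[a]\to V\sqcup E,\qquad\varphi:V\to(V\setminus\operatorname{im}r)\sqcup[b]\sqcup E,$$
each injective away from $E$. Here $[a]$ denotes a set of $a$ new variables.

**The case $E=\emptyset$.** Here $G$ is a finite coproduct of monomials. Naturality along $V\to\emptyset$ puts every $\zeta_V$ in the same summand as $\zeta_\emptyset$. That summand has $a=0$, since otherwise its value at $\emptyset$ is empty.

So $\zeta$ is a family of injections $V\to V\sqcup[b]$, natural in injections. If it sent the element of a singleton into $[b]$, it would send both elements of a two-element set to the same place. It is therefore the family of inclusions. There is thus exactly one transformation for each summand with $a=0$.

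**The case $E\neq\emptyset$.** Fix an endpoint $0$, and let $c_V:V\to V$ set every variable to $0$.

Take a monomial $T^aD^b$ in the cover of $G$, and $r\in E^a$. The constant-path map and the endpoints $r$ give a strong transformation
$$z:\mathrm{Id}\to D^b\to T^aD^b\to G.$$
Call these finitely many transformations *standard*. For each, define a second family $z^0_V=z[c_V]$, which need not be natural. Call the families $z$ and $z^0$ *candidates*.

*Claim 1: every natural $\zeta$ is a candidate.*

For $S\subseteq V$, let $p:V\to S$ be the projection, and let $i:S\to V$ set the other variables to $0$. Since $pi=\mathrm{id}$,
$$\zeta_S=G(yp)(\zeta_V)\cdot i.\tag{5}$$
Every candidate also satisfies (5), because $pc_Vi=c_S$.

Fix $n$. Choose $V$ with $|V|\ge4n+a+b$ for every monomial in the cover, and lift $\zeta_V$ to a pair $(r,\varphi)$ in one of those monomials. Discard the variables that lie in $\operatorname{im}r$ or that $\varphi$ sends into $[b]$. At least $4n$ variables remain.

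Either $n$ of them are fixed by $\varphi$, or at least $3n$ are not. On the non-fixed variables, the graph joining $v$ to $\varphi(v)$ has degree at most two. In the second case it therefore has an independent set of size $n$. So there is a set $S$ of $n$ remaining variables such that either $\varphi$ is the identity on $S$, or $\varphi(S)\cap S=\emptyset$.

Now compute (5) in the monomial. The function $r$ becomes a tuple of endpoints, which determines a standard $z$.

- If $\varphi$ is the identity on $S$, it becomes the inclusion $S\to S\sqcup[b]$. So $\zeta_S=z_S$.
- If $\varphi(S)\cap S=\emptyset$, it becomes endpoint-valued. So $\zeta_S=z[g]$ for a constant map $g:S\to S$. Naturality of $\zeta$ along $c_S$ gives $z[c_Sg]=z[gc_S]$, that is, $z[c_S]=z[g]$. So $\zeta_S=z^0_S$.

Thus $\zeta$ agrees with some candidate in each dimension $n$. There are finitely many candidates, so one of them works for arbitrarily large $n$. By (5), it works in all dimensions.

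*Claim 2: $z^0$ is natural if and only if $z[\varepsilon]=z[0]$ for every endpoint $\varepsilon:\emptyset\to I$.*

Naturality says that $z[gc_{V'}]=z[c_Vg]$ for every $g:V'\to V$. Taking $g=\varepsilon$ gives necessity. Conversely, any two points of $V$ are joined by a chain of edges $I\to V$. So the condition makes $z[-]$ take the same value on all points of $V$. Both $gc_{V'}$ and $c_Vg$ are points precomposed with $V'\to\emptyset$, which gives naturality.

*Claim 3: two natural candidates that agree at $I$ are equal.*

By (5), they agree at $\emptyset$, where $z$ and $z^0$ coincide. A strong transformation out of $\mathrm{Id}$ is determined by its value at $\emptyset$, because its components satisfy $z_{TX}=\tau_G\circ Tz_X$. So the two candidates come from the same standard transformation $z$.

It remains to show that $z[\mathrm{id}_I]=z[c_I]$ implies $z=z^0$. The hypothesis says that the component $z_{yI}$ is unchanged by precomposition with $yc_I$. By strength, $z_{yV}$ is unchanged by setting one particular coordinate to $0$. By naturality under permutations, this holds for each coordinate. Setting the coordinates to $0$ one after another gives $z[\mathrm{id}_V]=z[c_V]$.

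The three claims give the algorithm. List the candidates, test naturality in the finite set $G(yI)(\emptyset)$, and remove duplicates by comparing values in the finite set $G(yI)(I)$. ∎

**Lemma 7.** For $F,G\in\mathcal K$, the pair $(F,G)$ is solved.

*Proof.* Induct on the construction of $F$. For a monomial, taking mates gives an effective bijection
$$\mathrm{Nat}(T^aD^b,G)\cong\mathrm{Nat}(\mathrm{Id},D^aGT^b),$$
and Lemma 6 applies. For a finite colimit, $\mathrm{Nat}(\operatorname{colim}F_i,G)=\lim\mathrm{Nat}(F_i,G)$. Lemma 3 lets us compute this finite limit. ∎

### 5.3 Locks as matrices over $\mathcal K$

Let $\Lambda$ be the poset $E\sqcup\{*\}$ in which $*$ lies above each endpoint.

A cell $V\to I^n$ determines a face $p\in\Lambda^n$, recording for each coordinate either its endpoint or that it is a variable. It also determines the set $W$ of unused variables. A morphism of cells is fixed on the used variables. By injectivity, it sends unused variables to unused variables or endpoints. Hence
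$$\square/I^n\simeq\square\times\Lambda^n.$$

By induction, every shape context has category of elements equivalent to $\square\times P$, for a down-closed $P\subseteq\Lambda^n$. Adding a variable replaces $P$ by $P\times\Lambda$, and adding a boundary variable replaces it by $P\times E$. In these coordinates,
$$f_\Xi(W,p)=(W,(p,*)),\qquad e_\Xi(W,(p,\lambda))=(W,p).$$

A shape substitution $\sigma$ is determined by its values on the finitely many generic cells $(\emptyset,p)$. So shape substitutions have finite descriptions and decidable equality. Write these values as $(K_p,\bar h(p))$. They are functorial in $p$. Unused variables remain unused, so $\sigma$ acts on all cells by
$$h:\square\times P\to\square\times Q,\qquad h(W,p)=(W\otimes K_p,\bar h(p)).\tag{6}$$
The functors $f_\Xi$ and $e_\Xi$ also have this form, with $K_p=\emptyset$. Thus **every generating lock is $h_!$ or $h^*$ for a functor of the form (6).**

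For a cubical set $X$, define $X\boxtimes p$ by $(X\boxtimes p)(W,p')=X(W)$ if $p'\le p$, and $\emptyset$ otherwise. The *matrix* of a lock $F$ has entries
$$F_{qp}(X)=F(X\boxtimes p)(-,q).$$
Every presheaf $Y$ on $\square\times P$ is the finite coend $\int^pY(-,p)\boxtimes p$, and locks preserve colimits. Therefore
$$(GF)_{rp}\cong\int^qG_{rq}F_{qp},\tag{7}$$
and transformations $F\to G$ are exactly the families $F_{qp}\to G_{qp}$ natural in $p$ and $q$.

The generating locks have entries
$$(h_!)_{qp}=T^{|K_p|}\ \text{ if }q\le\bar h(p),\qquad(h^*)_{pq}=D^{|K_p|}\ \text{ if }\bar h(p)\le q,$$
and all their other entries are empty. The transition maps between nonempty entries are induced by morphisms of $\square$, or are mates of such maps. So they are strong.

By (7) and induction on the word, the matrix of every lock is a finite diagram in $\mathcal K$ with effective strong transition maps. When $E=\emptyset$, each poset has at most one element, so only coproducts occur, as required.

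Given parallel locks $F$ and $G$, Lemma 7 lists every $\mathrm{Nat}(F_{qp},G_{qp})$. Lemma 3 then selects the families natural in $p$ and $q$. This solves $(F,G)$ and completes the proof of Theorem B. ∎

**Example.** The candidates $z^0$ are needed. For binary affine cubes and $\pi:yI\to1$, the lock $\exists\,\Omega_\pi$ sends $X$ to the coequalizer of the endpoint maps $DX\rightrightarrows X$. There are exactly two transformations $\mathrm{Id}\to\exists\,\Omega_\pi$. One is the quotient map. The other sends a cube to the class of the constant cube at its $0$-corner.

## 6. Proof of Theorem C

The objects of $\mathcal W$ are the powers $\mathbb A^n$, and its morphisms are tuples of integer polynomials. We identify objects with the presheaves they represent.

Given a polynomial $p:\mathbb A^n\to\mathbb A$, let $A_p$ be its pullback along $0:1\to\mathbb A$ in presheaves. Then $A_p(\mathbb A^m)$ is the set of zeros of $p$ in $\mathbb Z[x_1,\dots,x_m]$. Evaluating at the origin shows that $A_p$ is nonempty exactly when $p$ has an integer zero. This in turn holds exactly when $A_p$ has a global point.

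Write $!$ for maps to $1$. At the empty shape context, consider the locks
$$F_p=\Sigma_!\,\Omega_p\,\Sigma_0\cong A_p\times-,\qquad H=\Sigma_!\,\Omega_!\cong\mathbb A\times-,$$
and the counit $\delta:H\to\mathrm{Id}$. The transformations $\delta HF_p$ and $H\delta F_p$ are the two projections
$$\mathbb A\times\mathbb A\times A_p\times X\rightrightarrows\mathbb A\times A_p\times X.$$
Every value of the presheaf $\mathbb A$ has at least two elements. So these projections agree for all $X$ exactly when $A_p$ is empty.

Likewise, a transformation $\mathrm{Id}\to F_p$ exists exactly when $A_p$ has a global point.

Deciding either question would decide whether an integer polynomial has an integer zero. This is impossible by the Davis–Putnam–Robinson–Matiyasevich theorem [M]. ∎
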